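\documentclass[letterpaper,12pt]{article}
\usepackage[letterpaper, total={6.5in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\LK}{\mathit{LK}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\tO}{\widetilde{O}}

\allowdisplaybreaks
\title{The Exact Connectivity Law of Bilateral Preference Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bilateral preference graph $\LK(n,k)$ of La and Kabkab, the edges of $K_n$ receive independent uniform weights, and an edge survives when both endpoints rank it among their $k$ lightest. Dabirian and Subramanian located the connectivity threshold within $O(\sqrt{\log n}\log\log n)$ of $\log n$ and asked what happens inside this window. We prove that $\LK(n,k)$ is connected with probability $\exp(-ne^{-k})+o(1)$. The largest error in this formula is $n^{-\gamma+o(1)}$, where $\gamma=\sqrt2-1-\log\frac{1+\sqrt2}{2}$. We also show that, with high probability, the vertex connectivity equals the minimum degree for all $k$ at once, and we find the probability of $r$-connectivity up to $o(1)$, uniformly over all $k$ and $r$. Perfect matchings and Hamilton cycles appear as soon as the minimum degree allows.
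\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the connectivity of the bilateral preference graphs $\LK(n,k)$ of La and Kabkab~\cite{LK}. Give the edges of $K_n$ independent weights, uniform on $[0,1]$, and say that a vertex \emph{prefers} the $k$ lightest edges at it. The graph $\LK(n,k)$ consists of the edges preferred by both endpoints. Using the same weights for every $k$ gives an increasing sequence of graphs that ends with $\LK(n,n-1)=K_n$.

The strongest earlier result that we know of is due to Dabirian and Subramanian~\cite{DS}. For each $c>\frac12$, with high probability, $\LK(n,k)$ is disconnected if $k\le\log n-c\sqrt{\log n}\log\log n$ and connected if $k\ge\log n+c\sqrt{\log n}\log\log n$. They pose the range in between as an open problem. Our first result, proved as Theorem~\ref{thm:rate}, solves this problem with the optimal exponent in the error term.

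\begin{thm}\label{thm:main1}
Let $\gamma=\sqrt2-1-\log\frac{1+\sqrt2}{2}=0.2259\ldots$. Then
\[
\max_{1\le k\le n-1}\Big|\PP\big(\LK(n,k)\text{ is connected}\big)-\exp(-ne^{-k})\Big|=n^{-\gamma+o(1)}.
\]
In particular, $\LK(n,k)$ is connected with high probability if and only if $k-\log n\to\infty$, and disconnected with high probability if and only if $k-\log n\to-\infty$.
\end{thm}

Our second result, which combines Theorems~\ref{thm:mindeg} and~\ref{thm:kappa}, covers every order of connectivity and every $k$. We write $\delta$ for minimum degree and $\kappa$ for vertex connectivity, with $\kappa(K_n)=n-1$.

\begin{thm}\label{thm:main2}
With high probability, $\kappa(\LK(n,k))=\delta(\LK(n,k))$ simultaneously for all $1\le k\le n-1$. Moreover, uniformly over $1\le k,r\le n-1$,
\[
\PP\big(\LK(n,k)\text{ is $r$-connected}\big)=\exp\Big(-n\,\PP\big(\Bin(n-1,\tfrac{k}{n-1})<r\big)\Big)+o(1).
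\]
\end{thm}

For example, if $r$ is fixed and $k=\log n+(r-1)\log\log n+c_n$ with $c_n$ bounded, this probability is $\exp(-e^{-c_n}/(r-1)!)+o(1)$.

\paragraph{Outline of the Proof of the Main Results:}
Fix a vertex $v$ and reveal all weights away from it. Every other vertex $u$ then has a threshold $\theta_u$, and it prefers $uv$ exactly when the weight of $uv$ is below $\theta_u$. The thresholds are dependent, but their sum has mean exactly $k$ and is tightly concentrated. So the number of vertices that prefer their edge to $v$ is nearly binomial with mean $k$. The degree of $v$ can be smaller, since $v$ may turn some of these edges down. We show that this hardly affects the lower tail: a vertex of low degree is itself willing to take unusually heavy edges. Treating several vertices together gives the law of the minimum degree. Smaller cuts are then excluded by comparison with Erd\H{o}s--R\'enyi (\textsf{ER}) graphs. The exponent $\gamma$ comes from the rare vertices that are isolated even though another vertex prefers an edge to them.

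\medskip
The same estimates give spanning structures (Theorem~\ref{thm:ham}).

\begin{thm}\label{thm:main3}
With high probability the following holds for all $k$. If $\delta(\LK(n,k))\ge1$, then $\LK(n,k)$ has a matching of size $\lfloor n/2\rfloor$. If $\delta(\LK(n,k))\ge2$, then $\LK(n,k)$ is Hamiltonian.
\end{thm}

\noindent\textbf{Remark:}
By the mean degree formula of~\cite{DS}, the mean degree at $k=\log n+O(1)$ is $\log n-\sqrt{(\log n)/\pi}+O(1)$. An \textsf{ER} graph with this mean degree is disconnected with high probability. At this scale, therefore, connectivity follows the \textsf{ER} law in terms of $k$ and not in terms of the mean degree.

\smallskip
\noindent\textbf{Open Problems:}
Our errors are additive. It would be interesting to know the probability of connectivity far below the threshold, and that of disconnectedness far above it, up to a factor $1+o(1)$. We also do not know whether $\LK(n,k)$ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles with high probability for every $k$.

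\smallskip
\noindent\textbf{Organization of Paper:}
Section~\ref{subsec:RW} reviews earlier work and Section~\ref{sec:model} sets up notation and tools. Section~\ref{sec:dist} compares low degrees with the binomial distribution, and Section~\ref{sec:mindeg} derives the law of the minimum degree. Sections~\ref{sec:conn}, \ref{sec:rate} and~\ref{sec:ham} finish the proofs of Theorems~\ref{thm:main2}, \ref{thm:main1} and~\ref{thm:main3}, in that order.

\subsection{Related Work}\label{subsec:RW}

Erd\H{o}s and R\'enyi found the limiting probabilities of connectivity~\cite{ER59} and of $r$-connectivity for fixed $r$~\cite{ER61} in their model. Bollob\'as and Thomason~\cite{BT} showed that the random graph process becomes $r$-connected when its minimum degree reaches $r$. The book~\cite{Bol} covers these results and their counterparts for matchings and Hamilton cycles. They are the prototypes of our theorems.

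Cooper and Frieze~\cite{CF} studied the graph in which one endpoint's preference is enough to keep an edge. That graph is connected with high probability already for $k=3$. La and Kabkab~\cite{LK} introduced the bilateral rule, placed its connectivity threshold between $0.5\log n$ and $2.4625\log n$, and conjectured that the right constant is $1$. Dabirian and Subramanian~\cite{DS} proved the conjecture in the form quoted above, by bounding the isolation probability through an urn model. Moharrami, Subramanian, Liu and Sundaresan~\cite{MSLS} identified the local weak limit in the sparse regime. Our thresholds are finite versions of the Erlang thresholds in their limit tree.

Several other ingredients are borrowed. The comparison with \textsf{ER} subgraphs and supergraphs comes from~\cite{LK}, and it is combined with a count of spanning trees in~\cite{DS}. Lemma~\ref{lem:sets} adapts that count to vertex cuts. The concentration bound in Lemma~\ref{lem:thr} is of the kind proved in~\cite{GLSS}, and we derive it from Finner's inequality~\cite{Fin}. Section~\ref{sec:rate} uses the Stein--Chen method~\cite{BHJ}. Section~\ref{sec:ham} follows the argument with sparse expanders and boosters presented by Krivelevich~\cite{Kri}, which rests on P\'osa's rotations~\cite{Pos}.

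\section{Mathematical Model}\label{sec:model}

The vertex set is $[n]$, and $w_{uv}$ is the weight of the pair $uv$. We ignore ties, which have probability zero. Write $G_k=\LK(n,k)$, and let $D_v$ be the degree of $v$ in $G_k$. Let $H_x$ be the graph of all edges of weight at most $x$, so that $H_x$ is distributed as $G(n,x)$. Throughout,
\begin{gather*}
N=n-1,\qquad L=\log n,\qquad \ell=N-k,\qquad m=\min(k,\ell),\qquad \sigma^2=k\ell/N\in[m/2,m],\\
b(d)=\PP\big(\Bin(N,k/N)\le d\big),\qquad k_0=\lceil0.9L\rceil,\qquad t=L^{11}/n,\qquad t_k=k/(100n).
\end{gather*}
We say that $k$ is in the \emph{bulk} if $m>L^{10}$, and at an \emph{end} otherwise.

All parameters may depend on $n$ unless they are called fixed, and $n$ is large. An estimate that holds along every sequence of parameters holds uniformly, and in proving it we may pass to subsequences. The notation $\tO(\cdot)$ hides a fixed power of $L$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

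Let $\xi$ be a sum of at most $n$ independent Bernoulli variables with parameters $\pi_u$, and let $\mu$ and $s^2$ be its mean and variance. Bernstein's inequality and the union bound give, for $a>0$ and integers $i\ge1$,
\begin{align}
\PP\big(\pm(\xi-\mu)\ge a\big)&\le\exp\Big(-\frac{a^2}{2s^2+2a/3}\Big),\label{eq:bern}\\
\PP(\xi\ge i)&\le\mu^i/i!\le(e\mu/i)^i.\label{eq:union}
\end{align}
Let $\Phi$ be the standard normal distribution function. Cram\'er's theorem for bounded independent summands (Feller~\cite{Fel}; see also~\cite{FGL}) states that
\begin{equation}\label{eq:cramer}
\PP(\xi\le\mu-zs)=(1+o(1))\Phi(-z)\qquad\text{if $s\to\infty$ and $0\le z=o(s^{1/3})$.}
\end{equation}
Finally, if $\max_u\pi_u=\tO(1/n)$, $\mu\ge\frac12$ and $0\le i=\tO(1)$, then
\begin{equation}\label{eq:poi}
\PP(\xi=i)=\big(1+\tO(1/n)\big)e^{-\mu}\mu^i/i!.
\end{equation}
Indeed, $\PP(\xi=i)=(1+\tO(1/n))e^{-\mu}e_i$, where $e_i$ is the $i$th elementary symmetric polynomial of the $\pi_u$, and $\mu^i-\binom i2\mu^{i-1}\max_u\pi_u\le i!\,e_i\le\mu^i$.

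\begin{lem}\label{lem:sandwich}
With probability $1-O(n^{-2})$, we have $H_{t_k}\subseteq G_k$ for all $k\ge k_0$. Moreover, w.o.p.\ $H_t$ has maximum degree at most $2L^{11}$, and for all $k$
\[
G_k\subseteq H_t\ \text{ if }k\le L^{10},\qquad H_{(k-m/100)/N}\subseteq G_k\ \text{ if }m>L^{10},\qquad H_{1-t}\subseteq G_k\ \text{ if }\ell\le L^{10}.
\]
\end{lem}
\begin{proof}
If all degrees of $H_x$ are at most $k$, then $H_x\subseteq G_k$. If all are at least $k$, then $G_k\subseteq H_x$. By \eqref{eq:union}, the first assertion fails with probability at most $n\sum_{k\ge k_0}(e/100)^k=O(n^{-2})$. The others follow by applying \eqref{eq:bern} to the degrees, whose variance in the bulk case is at most $2m$.
\end{proof}

\begin{lem}\label{lem:resample}
For every set $F$ of pairs and every $d$,
\[
\PP(F\subseteq H_t,\ D_1\le d,\ D_2\le d)\le t^{|F|}\,\PP(D_1\le d+3|F|,\ D_2\le d+3|F|).
\]
\end{lem}
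\begin{proof}
Changing $w_{uv}$ affects only the preferred sets of $u$ and $v$, and in each it can only exchange $uv$ with one other edge. So it changes at most three edges of $G_k$. Now replace the weights on $F$ by fresh copies. Each degree changes by at most $3|F|$, and the new graph is independent of the old weights on $F$.
\end{proof}

\section{Asymptotically Equivalent Distribution of Low Degrees}\label{sec:dist}

In this section $1\le k\le n-2$. Fix $j\ge1$, and put $S=[j]$, $U=[n]\setminus S$ and $M=n-j$. Let $\FF$ be the $\sigma$-field generated by the weights inside $U$. For $u\in U$ and $1\le h\le M-1$, the \emph{threshold} $\theta_u=\theta_u^{(h)}$ is the $h$th smallest of the $M-1$ weights from $u$ to $U\setminus\{u\}$.

\begin{lem}\label{lem:thr}
Let $h_*=\min(h,M-h)$ and $\eta_u=M\theta_u-h$. Then $\EE\eta_u=0$, $\EE|\eta_u|\le\sqrt{h_*}$, and
\begin{equation}\label{eq:tail}
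\PP(\pm\eta_u\ge a)\le\exp\Big(-\frac{a^2}{3(h_*+a)}\Big)\qquad(a>0).
\end{equation}
For each $1$-Lipschitz function $f$, w.o.p.
\[
\max_{u\in U}|\eta_u|\le L^2\sqrt{h_*}\qquad\text{and}\qquad\Big|\sum_{u\in U}\big(f(\theta_u)-\EE f(\theta_u)\big)\Big|\le2L^3\sqrt{h_*/n}.
\]
\end{lem}
\begin{proof}
The law of $\theta_u$ is $\mathrm{Beta}(h,M-h)$, which has mean $h/M$ and variance at most $h_*/M^2$. For $a<h$, the event $\eta_u\le-a$ says that a $\Bin(M-1,(h-a)/M)$ variable is at least $h$. This variable has mean at most $h-a$ and variance at most $h_*+a$, so \eqref{eq:bern} gives the lower tail in \eqref{eq:tail}. The upper tail follows on replacing each weight $w$ by $1-w$ and $h$ by $M-h$.

Take $a=L^2\sqrt{h_*}$. By \eqref{eq:tail}, w.o.p.\ all $|\eta_u|\le a$. Let $\bar\theta_u$ be the point of $[(h-a)/M,(h+a)/M]$ nearest to $\theta_u$, and let $\zeta_u=f(\bar\theta_u)-\EE f(\bar\theta_u)$. Finner's inequality~\cite{Fin} says that $\EE\prod_u\phi_u\le\prod_u(\EE\phi_u^2)^{1/2}$ for nonnegative functions $\phi_u$ of independent variables, provided that each variable enters at most two of the functions. Each weight enters at most two thresholds. So, by Hoeffding's lemma, for all real $y$,
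\[
\EE\exp\Big(y\sum_u\zeta_u\Big)\le\prod_u\big(\EE e^{2y\zeta_u}\big)^{1/2}\le\exp(y^2a^2/M).
\]
It follows that $\PP(|\sum_u\zeta_u|\ge La/\sqrt M)\le2e^{-L^2/4}$. W.o.p.\ $\bar\theta_u=\theta_u$ for all $u$, and the truncation changes each expectation by $n^{-\omega(1)}$. The result follows.
\end{proof}

We next need two facts about binomial tails. For an integer $d\ge0$, write $g=k-d$. By \eqref{eq:bern}, there is an absolute constant $C$ such that
\begin{equation}\label{eq:g}
b(d+1)\ge n^{-3}\quad\Longrightarrow\quad g\le C(\sqrt{mL}+L).
\end{equation}

\begin{lem}\label{lem:ratio}
If $d\ge0$ and $b(d+1)\ge n^{-3}$, then $b(d+1)\le L^3b(d)$.
\end{lem}
\begin{proof}
If $d\ge k$, then $b(d)\ge\frac12$, because $k$ is a median of $\Bin(N,k/N)$. Otherwise, comparing the point probabilities at $d$ and $d+1$ gives
\[
\frac{b(d+1)}{b(d)}\le1+\frac{\ell+g}{\ell}\cdot\frac{k}{d+1}.
\]
The first factor is $O(L)$ by \eqref{eq:g}. The second is at most $2$ unless $g>k/2$, and in that case \eqref{eq:g} gives $k=O(L)$. So the ratio is $O(L^2)$.
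\end{proof}

From now on we take
\[
h=k\ \text{ if }k\le\ell,\qquad h=k-j+1\ \text{ if }k>\ell.
\]
Then $h=m$ in the first case and $M-h=m$ in the second, so $h_*\le m$. Call $d$ \emph{admissible} if $n^{-3}\le b(d)\le n^{-1/3}$. For such $d$ we have $1\le g\le k$. In the bulk, \eqref{eq:cramer} with $z=\frac12\sqrt L$ and $z=3\sqrt L$ shows that
\begin{equation}\label{eq:gbulk}
\tfrac12\sigma\sqrt L\le g\le3\sigma\sqrt L.
\end{equation}
Put $\beta=\sqrt{m/L}$ in the bulk and $\beta=m/(m+g)$ at the ends.

\begin{lem}\label{lem:stable}
Let $d$ be admissible. Let $\xi$ be a sum of independent Bernoulli variables whose parameters $(\pi_u)_{u\in U}$ satisfy
\[
\max_u|M\pi_u-h|\le L^2\sqrt m,\qquad\sum_u|\pi_u-h/M|=O(\sqrt m),\qquad\sum_u\pi_u=h+o(\beta).
\]
Then $\PP(\xi\le h-g)=(1+o(1))b(d)$.
\end{lem}
\begin{proof}
In the bulk, the variance of $\xi$ is $h(M-h)/M+O(\sqrt m)=\sigma^2+O(\sqrt m)$. By \eqref{eq:gbulk}, the point $h-g$ lies $g/\sigma+o(L^{-1/2})$ standard deviations below $\EE\xi$. Hence \eqref{eq:cramer} shows that both probabilities are $(1+o(1))\Phi(-g/\sigma)$.

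If $k\le L^{10}$, then $h-g=d<k$, the parameters are $\tO(1/n)$, and $\EE\xi=k+o(1)$. The claim follows by summing \eqref{eq:poi} over $i\le d$, for $\xi$ and for the binomial.

If $\ell\le L^{10}$, put $i=\ell+g$. We must compare $\PP(M-\xi\ge i)$ with $b(d)=\PP(\Bin(N,\ell/N)\ge i)$. Both variables have parameters $\tO(1/n)$, and their means are $\ell+o(\ell/i)$ and $\ell$. By \eqref{eq:union}, values above $L^{11}$ have probability $n^{-\omega(1)}$. So \eqref{eq:poi} lets us replace both by Poisson variables. A Poisson variable of mean $\mu$ is at least $i$ with probability
\[
\frac{\mu^i}{(i-1)!}\int_0^1e^{-\mu y}y^{i-1}\,dy.
\]
This changes by a factor $1+o(1)$ when $\mu$ moves from $\ell$ to $\ell+o(\ell/i)$.
\end{proof}

For $v\in S$, consider the $h$ lightest edges $uv$ with $u\in U$, and let $Z_v$ be the number of them with $w_{uv}>\theta_u$. Given $\FF$, the variables $Z_1,\dots,Z_j$ are independent and identically distributed. When $j=1$ we have $Z_1=k-D_1$. The following is our main estimate.

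\begin{lem}\label{lem:one}
If $d$ is admissible, then $\PP(Z_v\ge g\text{ for all }v\in S)=(1+o(1))b(d)^j$.
\end{lem}
\begin{proof}
It suffices to show that $\PP(Z_1\ge g\mid\FF)=(1+o(1))b(d)$, uniformly on an event of overwhelming probability. Let $x=(h+a)/M$, where $0<a<M-h$ will be chosen below. Counting vertices $u\in U$, define
\[
Y=\#\{u:w_{u1}<\theta_u\},\quad Y'=\#\{u:w_{u1}<\min(\theta_u,x)\},\quad R=\#\{u:\theta_u<w_{u1}<x\}.
\]
Clearly $Z_1\ge h-Y$. If at most $h$ of the weights $w_{u1}$ are below $x$, then $Z_1\le h-Y'$. Otherwise $Z_1\le R$. Therefore
\begin{equation}\label{eq:squeeze}
\PP(Y\le h-g\mid\FF)\le\PP(Z_1\ge g\mid\FF)\le\PP(Y'\le h-g\mid\FF)+\PP(R\ge g\mid\FF).
\end{equation}
Given $\FF$, each of $Y,Y',R$ is a sum of independent Bernoulli variables. Let $\alpha=\EE(\eta_u-a)_+$, and note that $L^3\sqrt{m/n}=o(\beta)$. By Lemma~\ref{lem:thr}, w.o.p.\ the three conditional means are, respectively,
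\[
h+o(\beta),\qquad h-\alpha+o(\beta),\qquad a+\alpha+o(\beta).
\]
The same lemma shows that w.o.p.\ the $\theta_u$ satisfy the first two hypotheses of Lemma~\ref{lem:stable}. Since $x>h/M$, so do the numbers $\min(\theta_u,x)$. We work on these events. By \eqref{eq:squeeze} and Lemma~\ref{lem:stable}, it remains to choose $a$ so that
\begin{equation}\label{eq:goal}
\alpha=o(\beta)\qquad\text{and}\qquad\PP(R\ge g\mid\FF)=o(b(d)).
\end{equation}
After passing to a subsequence, there are two cases.

\smallskip\noindent\emph{Case 1: $g=O(m)$.}
We claim that $g^2/m=\Omega(L)$. In the bulk this is \eqref{eq:gbulk}. At the ends, use \eqref{eq:poi} with $i=m-g$ if $m=k$, and with $i=m+g$ if $m=\ell$. Stirling's formula and the inequality $i\log(i/m)-i+m\le(i-m)^2/m$ give
\[
n^{-1/3}\ge b(d)=\Omega\big((m+g)^{-1/2}e^{-g^2/m}\big),
\]
which proves the claim. As $g=O(m)$, it also follows that $g=\Omega(L)$.

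Take $a=gL^{-1/4}$, so that $a=o(m)$ and $a^2/m=\Omega(\sqrt L)$. By \eqref{eq:tail},
\[
\alpha\le\int_a^\infty e^{-ya/(4m)}\,dy=\frac{4m}{a}e^{-a^2/(4m)}\le\tO(\beta)\,e^{-\Omega(\sqrt L)}=o(\beta).
\]
Hence $\EE[R\mid\FF]=o(g)$. Since $g=\Omega(L)$, \eqref{eq:union} gives $\PP(R\ge g\mid\FF)=n^{-\omega(1)}$.

\smallskip\noindent\emph{Case 2: $g/m\to\infty$.}
By \eqref{eq:gbulk} and $g\le k$, this forces $m=\ell=M-h\le L^{10}$. Put $\rho=(\ell+g)/\ell$, so that $\rho\to\infty$ and $\beta=1/\rho$. Take $a=\ell-y$, where $y=\ell\rho^{-2/3}$. Now $\theta_u$ is the $\ell$th largest weight from $u$ to $U\setminus\{u\}$, so \eqref{eq:union} gives $\PP(M(1-\theta_u)\le z)\le z^\ell/\ell!$. Thus
\[
\alpha=\EE\big(y-M(1-\theta_u)\big)_+\le\frac{y^{\ell+1}}{(\ell+1)!}\le(e\rho^{-2/3})^{\ell+1}=o(1/\rho).
\]
It follows that $\EE[R\mid\FF]\le\ell-y/2$. By \eqref{eq:union} and \eqref{eq:poi},
\[
\PP(R\ge g\mid\FF)\le\frac{\ell^g}{g!}\exp\big(-\tfrac12g\rho^{-2/3}\big),\qquad
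b(d)\ge\frac{e^{-\ell}\ell^{\ell+g}}{2(\ell+g)!}\ge\frac{\ell^g}{2\,g!}(e\rho)^{-\ell}.
\]
The ratio of the two probabilities is at most $2\exp\big(-\ell[\frac12(\rho-1)\rho^{-2/3}-\log(e\rho)]\big)$, which tends to zero. So \eqref{eq:goal} holds in both cases.
\end{proof}

\section{Minimum Degree of $\LK(n,k)$ Graphs}\label{sec:mindeg}

We now pass from the variables $Z_v$ to the true degrees.

\begin{lem}\label{lem:joint}
Fix $j\ge1$. If $n^{-2}\le b(d)\le n^{-1/2}$, then
\[
\PP(D_1\le d,\dots,D_j\le d)=(1+o(1))b(d)^j.
\]
\end{lem}
\begin{proof}
Call $u\in U$ \emph{ambiguous} if, for some $v\in S$, exactly one of the statements ``$u$ prefers $uv$'' and ``$w_{uv}<\theta_u$'' is true. Let $Q$ be the number of ambiguous vertices. The number $k-D_v$ counts the edges preferred by $v$ but not by their other endpoint. Fewer than $j$ of the edges preferred by $v\in S$ lie inside $S$. The rest are the $h'$ lightest edges from $v$ to $U$, for some $h'$ with $|h'-h|<j$. Hence
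\begin{equation}\label{eq:DZ}
|k-D_v-Z_v|\le Q+2j\qquad(v\in S).
\end{equation}

\noindent\emph{The bulk.}
The vertex $u$ prefers $uv$ if $w_{uv}<\theta_u^{(k-j+1)}$, and does not if $w_{uv}>\theta_u^{(k)}$. So an ambiguous vertex has an edge to $S$ with weight between these two thresholds. By Lemma~\ref{lem:thr}, w.o.p.\ the gaps between the two thresholds sum to $O(L^3)$. Applying \eqref{eq:union} conditionally on $\FF$ gives $Q+2j\le L^4$ w.o.p. Since $L^4/\sigma=o(L^{-1/2})$, \eqref{eq:cramer} and \eqref{eq:gbulk} show that $b(d\pm\lceil L^4\rceil)=(1+o(1))b(d)$. The result follows from \eqref{eq:DZ} and Lemma~\ref{lem:one}, applied to $d\pm\lceil L^4\rceil$.

\smallskip\noindent\emph{The ends.}
If $m=k$, call an edge \emph{extreme} when its weight is at most $t$. If $m=\ell$, call it extreme when its weight is at least $1-t$. W.o.p.\ every vertex has at least $m$ extreme edges to $U$, and we assume this. A \emph{collision} is an extreme edge inside $S$, or a vertex of $U$ with at least two extreme edges to $S$.

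Suppose that $m=k$. Then only extreme edges are preferred, and all $\theta_u\le t$. If $uv$ is the only extreme edge from $u$ to $S$, then $u$ prefers it exactly when $w_{uv}<\theta_u$. Thus every ambiguous vertex is a collision. If no edge inside $S$ is extreme, each $v\in S$ prefers exactly its $h$ lightest edges to $U$.

Suppose that $m=\ell$. Then only extreme edges can fail to be preferred, and $\theta_u\ge1-t$ is the $\ell$th largest weight from $u$ to $U\setminus\{u\}$. In the same way, every ambiguous vertex is a collision. If no edge inside $S$ is extreme, all edges inside $S$ belong to $G_k$, and the other edges preferred by $v\in S$ are its $h$ lightest edges to $U$.

In both cases, $k-D_v=Z_v$ for all $v\in S$ when there is no collision. A given $u\in U$ is a collision with probability at most $j^2t^2$, independently of the others. By \eqref{eq:union}, $\PP(Q>2j)=\tO(n^{-2j-1})=o(b(d)^j)$. So, by \eqref{eq:DZ}, the probability in the statement differs from the one in Lemma~\ref{lem:one} by at most
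\[
\PP(\text{there is a collision, and }Z_v\ge g-4j\text{ for all }v\in S)+o(b(d)^j).
\]
Take a union bound over the location of the collision. The weights inside $S$ are independent of $(Z_v)_{v\in S}$. Resampling the weights from one vertex $u$ to $S$ changes each $Z_v$ by at most $1$. Hence the displayed probability is at most
\[
(j^2t+nj^2t^2)\,\PP(Z_v\ge g-4j-1\text{ for all }v\in S).
\]
By Lemma~\ref{lem:ratio}, $b(d+4j+1)=\tO(b(d))$, so $d+4j+1$ is admissible. Lemma~\ref{lem:one} now bounds the last display by $\tO(b(d)^j/n)$, which finishes the proof.
\end{proof}

\begin{cor}\label{cor:pairs}
Fix $d\ge0$, and let $k_0\le k\le1.5L$. Then $\PP(D_1\le d,\ D_2\le d)=\tO(e^{-2k})$, and
\[
\PP\big(D_1\le d,\ D_2\le d,\ \mathrm{dist}_{H_t}(1,2)\le4\big)=\tO(e^{-2k}/n).
\]
\end{cor}
\begin{proof}
By \eqref{eq:poi}, $\frac12e^{-k}\le b(d)=\tO(e^{-k})$, so Lemma~\ref{lem:joint} gives the first bound. There are at most $n^{i-1}$ possible paths of length $i$ from $1$ to $2$. Apply Lemma~\ref{lem:resample} to each path with $i\le4$, and use the first bound with $d+12$.
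\end{proof}

\begin{thm}\label{thm:mindeg}
Uniformly over $1\le k\le n-1$ and integers $d\ge0$,
\[
\PP(\delta(G_k)>d)=e^{-nb(d)}+o(1).
\]
\end{thm}
\begin{proof}
The case $k=n-1$ is trivial. Suppose first that $n^{-2}\le b(d)\le n^{-1/2}$, and pass to a subsequence on which $nb(d)\to\lambda\in[0,\infty]$. By Lemma~\ref{lem:joint}, the number of vertices of degree at most $d$ has $j$th factorial moment $(1+o(1))(nb(d))^j$ for each fixed $j$. If $0<\lambda<\infty$, this number converges in law to a Poisson variable of mean $\lambda$. If $\lambda=0$ or $\lambda=\infty$, the claim follows from Markov's or Chebyshev's inequality.

The other cases reduce to this one by monotonicity and Lemma~\ref{lem:ratio}. If $b(d)<n^{-2}$, let $d'>d$ be least with $b(d')\ge n^{-2}$. Then $b(d')\le L^3n^{-2}$, so $\delta(G_k)>d'$ with high probability. If $b(0)\le n^{-1/2}<b(d)$, let $d'<d$ be greatest with $b(d')\le n^{-1/2}$. Then $b(d')\ge L^{-3}n^{-1/2}$, so $\delta(G_k)\le d'$ with high probability. Finally, if $b(0)>n^{-1/2}$, then $k<k_0$. For the parameter $k_0$ we have $b(0)=n^{-0.9+o(1)}$. So with high probability $G_{k_0}$, and hence $G_k$, has an isolated vertex.
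\end{proof}

\section{Connectivity of $\LK(n,k)$ Graphs for All $k$}\label{sec:conn}

It remains to exclude vertex cuts smaller than the minimum degree. Two lemmas deal with small $k$. A \emph{neighbor} of a set $A$ is a vertex outside $A$ adjacent to some vertex of $A$.

\begin{lem}\label{lem:local}
Fix $K$. With probability $1-\tO(n^{-0.8})$, the graph $H_t$ contains no $K_{2,3}$, and no two vertices of degree at most $K$ in $G_{k_0}$ are within distance $4$ in $H_t$.
\end{lem}
\begin{proof}
The expected number of copies of $K_{2,3}$ is at most $n^5t^6=\tO(1/n)$. By Corollary~\ref{cor:pairs}, the expected number of offending pairs is $\tO(ne^{-2k_0})$.
\end{proof}

\begin{lem}\label{lem:sets}
There is a constant $a_0$ such that, with probability $1-O(n^{-2})$, the following holds for all $k_0\le k\le L^{10}$. Every set $A$ with $a_0\le|A|\le n/2$ that induces a connected subgraph of $H_t$ has at least $k$ neighbors in $H_{t_k}$.
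\end{lem}
\begin{proof}
A given set of size $a\le n/2$ has fewer than $k$ neighbors in $H_{t_k}$ with probability at most
\[
\sum_{i<k}\binom ni(at_k)^i(1-t_k)^{a(n-a-i)}\le a^ke^{k/100}e^{-ak/300}\le e^{-ak/400},
\]
provided that $a\ge a_0$ and $a_0$ is large. This event is independent of the weights inside the set. By Cayley's formula, the expected number of connected $a$-sets in $H_t$ is at most $\binom naa^{a-2}t^{a-1}\le n(eL^{11})^a$. Since $eL^{11}e^{-k_0/400}\le n^{-1/500}$, the failure probability is at most $L^{10}n\sum_{a\ge a_0}n^{-a/500}$. This is $O(n^{-2})$ once $a_0\ge2000$.
\end{proof}

\begin{thm}\label{thm:kappa}
With high probability, $\kappa(G_k)=\delta(G_k)$ for all $1\le k\le n-1$. The probability that equality fails for some $k_0\le k\le L^{10}$ is $\tO(n^{-0.8})$.
\end{thm}
\begin{proof}
We always have $\kappa\le\delta\le k$, with equality for $k=n-1$. By Theorem~\ref{thm:mindeg}, with high probability $\delta(G_{k_0})=0$, which settles all $k\le k_0$.

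Suppose that $\kappa(G_k)<\delta=\delta(G_k)$. Let $T$ be a minimum vertex cut, which is empty if $G_k$ is disconnected. Let $A$ be a smallest component of $G_k-T$, and let $B=[n]\setminus(A\cup T)$. There are no edges between $A$ and $B$, and
\[
|T|<\delta\le k,\qquad2\le|A|\le|B|,\qquad|A|+|B|\ge\ell+2.
\]
We rule this out in three ranges.

\smallskip\noindent\emph{The range $k_0\le k\le L^{10}$.}
Assume the conclusions of Lemmas~\ref{lem:sandwich} and~\ref{lem:sets}, and of Lemma~\ref{lem:local} with $K=a_0$. Then $|A|<a_0$. Choose adjacent vertices $u,v\in A$. They have at most two common neighbors, so
\[
D_u+D_v-2\le|A|+|T|\le a_0+\delta-2.
\]
Both degrees are at least $\delta$, so both are at most $a_0$. As $G_{k_0}\subseteq G_k\subseteq H_t$, this contradicts Lemma~\ref{lem:local}.

\smallskip\noindent\emph{The bulk.}
Let $x=(k-m/100)/N$, so that w.o.p.\ $H_x\subseteq G_k$. The number of common non-neighbors of two given vertices in $H_x$ is $\Bin(n-2,(1-x)^2)$. Its variance is at most $N\min(1-x,2x)\le2m$, and its mean is at most
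\[
\ell^2/N+m/50=\ell-\sigma^2+m/50\le\ell-0.48m.
\]
By \eqref{eq:bern}, w.o.p.\ every pair has fewer than $\ell-m/10$ common non-neighbors. Taking a pair in $A$ gives $|B|<\ell-m/10$, and so $a=|A|>m/10$.

If $m=k$ then $|T|<m$, and if $m=\ell$ then $|B|<m$. For given $a$ there are therefore at most $n^an^m\le n^{11a}$ choices of the partition. Also $|B|\ge\ell/2$ and $x\ge k/(2N)$, so $x|B|\ge m/8$. The probability that some such partition has no $H_x$-edge between $A$ and $B$ is at most $\sum_{a\ge1}(n^{11}e^{-m/8})^a=n^{-\omega(1)}$. A union bound covers all $k$ in the bulk.

\smallskip\noindent\emph{The range $1\le\ell\le L^{10}$.}
The complement of $H_{1-t}$ is distributed as $H_t$, so with high probability it contains no $K_{2,3}$. By Lemma~\ref{lem:sandwich}, it contains all pairs between $A$ and $B$. Hence $|A|=|B|=2$, and $\delta(G_{n-2})\ge\delta>n-4$. For $k=n-2$, however, $b(n-4)=\PP(\Bin(N,1/N)\ge3)$ is bounded away from zero. By Theorem~\ref{thm:mindeg}, the event $\delta(G_{n-2})>n-4$ has probability $o(1)$.
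\end{proof}

Theorem~\ref{thm:main2} follows from Theorem~\ref{thm:kappa} and Theorem~\ref{thm:mindeg} with $d=r-1$.

\section{Connectivity of $\LK(n,k)$ Graphs Inside the Window}\label{sec:rate}

In the next two lemmas $k_0\le k\le1.5L$, and $q=\PP(D_1=0)$. We first find the second-order term of $q$.

\begin{lem}\label{lem:q}
We have $q=e^{-k}\big(1+e^{-(\gamma+o(1))k}\big)$.
\end{lem}
\begin{proof}
Use the thresholds with $j=1$, so that $M=N$ and $h=k$. Call the edge $u1$ \emph{accepted} if $u$ prefers it, that is, if $w_{u1}<\theta_u$. Vertex $1$ can be isolated in two disjoint ways. Either no edge is accepted, or there is a lightest accepted edge and at least $k$ edges at vertex $1$ are lighter than it. Call these events $E_0$ and $E_1$. By Lemma~\ref{lem:thr}, w.o.p.
\begin{equation}\label{eq:good}
\max_u\theta_u\le t,\qquad\sum_u\theta_u=k+\tO(n^{-1/2}),\qquad\sum_u|\theta_u-k/N|=O(\sqrt k).
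\end{equation}
Thus $\PP(E_0)=\EE\prod_u(1-\theta_u)=e^{-k}(1+\tO(n^{-1/2}))$. Since $1.5\gamma<\frac12$, it suffices to prove that $\PP(E_1)=e^{-(1+\gamma+o(1))k}$.

Conditioning on the lightest accepted edge and its weight $x$ gives
\[
\PP(E_1\mid\FF)=\sum_u\int_0^1\mathbf 1\{\theta_u>x\}\prod_{u'\ne u}\big(1-\min(\theta_{u'},x)\big)\,\PP(R_{u,x}\ge k\mid\FF)\,dx,
\]
where $R_{u,x}$ is a sum of independent Bernoulli variables with parameters $(x-\theta_{u'})_+/(1-\theta_{u'})$, $u'\ne u$. Substitute $x=yk/N$. On the event \eqref{eq:good}, only $x\le t$ contributes. Uniformly over these $x$, the product equals $\exp(-k\min(1,y)+O(\sqrt k))$, and $R_{u,x}$ has mean $k(y-1)_++O(\sqrt k)$. Also $\PP(\theta_u>x)=\PP(\Bin(N-1,x)<k)$.

Let $J(y)=y-1-\log y$. For a Bernoulli sum $\xi$ of mean $\mu$, Chernoff's inequality bounds $\PP(\xi\ge k)$ when $\mu\le k$, and $\PP(\xi\le k)$ when $\mu\ge k$, by $e^{-kJ(\mu/k)}$. When $\mu=\Theta(k)$, \eqref{eq:poi} shows that $\PP(\xi=k)$ and $\PP(\xi=k-1)$ are both $e^{-kJ(\mu/k)+o(k)}$. Taking expectations over the event \eqref{eq:good}, we obtain
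\[
\PP(E_1)=k\int_0^{Nt/k}\Psi(y)\,dy+n^{-\omega(1)},
\]
where $\Psi\ge0$ satisfies, uniformly in $y$,
\begin{align*}
\Psi(y)&\le e^{-kJ(0.02)}\le e^{-2k}&&\text{if }y\le1.01,\\
\Psi(y)&=\exp\big(-k[1+J(y)+J(y-1)]+o(k)\big)&&\text{if }1.01\le y\le2,\\
\Psi(y)&\le\exp\big(-k[1+J(2)]+o(k)\big)&&\text{if }y\ge2.
\end{align*}
The range of integration has length $e^{o(k)}$. The convex function $J(y)+J(y-1)$ has its minimum at $y=1+1/\sqrt2$, and its value there is $\gamma<J(2)$. This gives the required estimate.
\end{proof}

\begin{lem}\label{lem:stein}
We have $\PP(\delta(G_k)\ge1)=e^{-nq}+\tO(q)$.
\end{lem}
\begin{proof}
Let $I_v$ indicate that $v$ is isolated in $G_k\cap H_t$, and put $W=\sum_vI_v$ and $\lambda=\EE W$. Since $G_k\subseteq H_t$ w.o.p., it suffices to show that $\PP(W=0)=e^{-\lambda}+\tO(q)$. Let $B_i(v)$ be the set of vertices within distance $i$ of $v$ in $H_t$. The variable $I_v$ is determined by the edges of $H_t$ that meet $B_1(v)$, together with their weights.

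Let $w^*$ be an independent copy of the weights. Form $w'$ by using $w^*$ on all pairs that meet $B_1(1)$, and $w$ on the other pairs. Primes will denote objects built from $w'$. The set $B_1(1)$ is determined by the weights at vertex $1$, and these are all replaced. So, given $B_1(1)$ and the replaced weights, $w'$ is again a family of independent uniform weights. Hence $w'$ has the law of $w$ and is independent of $(I_1,B_2(1))$.

By \cite[Lemma 1.1.1]{BHJ}, there is a function $f$ with $\lambda f(i+1)-if(i)=\mathbf 1\{i=0\}-e^{-\lambda}$ for $i\ge0$ and $|f(i+1)-f(i)|\le1/\lambda$ for $i\ge1$. By symmetry and independence,
\begin{equation}\label{eq:stein}
|\PP(W=0)-e^{-\lambda}|=n\big|\EE[I_1(f(W'+1)-f(W))]\big|\le\frac{1}{\EE I_1}\,\EE\Big[I_1\Big(I_1'+\sum_{u\ne1}|I_u-I_u'|\Big)\Big].
\end{equation}
We show that the last expectation is $\tO(q^2)$. The first term contributes $(\EE I_1)^2$.

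Let $X$ consist of $B_2(1)$ and all vertices joined to $B_1(1)$ by a pair of $w^*$-weight at most $t$. Every edge of $H_t\cup H_t'$ whose weight was replaced has both endpoints in $X$. Therefore, if $I_u\ne I_u'$, then both $B_1(u)$ and $B_1'(u)$ meet $X$.

If $I_u'=1$ and $I_u=0$, it follows that $B_2'(u)$ meets $B_2(1)$. By symmetry, $\sum_u\PP(I_u'=1,\ z\in B_2'(u))=\EE[I_1|B_2(1)|]$ for each vertex $z$. By independence, these terms contribute at most $(\EE[I_1|B_2(1)|])^2$. This is $\tO(q^2)$ by the degree bound in Lemma~\ref{lem:sandwich}.

If $I_u=1$ and $I_u'=0$, then either $\mathrm{dist}_{H_t}(1,u)\le3$, or some pair between $B_1(1)$ and $B_1(u)$ has $w^*$-weight at most $t$. Given weights $w$ that obey the degree bound, the second event has probability $\tO(1/n)$. By Corollary~\ref{cor:pairs}, each event occurs together with $I_1=I_u=1$ with probability $\tO(q^2/n)$. Summing over $u$ and substituting in \eqref{eq:stein} proves the lemma.
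\end{proof}

\begin{thm}\label{thm:rate}
The maximum of $|\PP(G_k\text{ is connected})-\exp(-ne^{-k})|$ over $1\le k\le n-1$ is $n^{-\gamma+o(1)}$.
\end{thm}
\begin{proof}
Let $k_0\le k\le1.5L$ and $\nu=ne^{-k}$. By Theorem~\ref{thm:kappa} and Lemma~\ref{lem:stein}, $G_k$ is connected with probability $e^{-nq}+\tO(n^{-0.8})$. By Lemma~\ref{lem:q}, $nq=\nu+\nu^{1+\gamma}n^{-\gamma+o(1)}$. Hence
\[
0\le e^{-\nu}-e^{-nq}\le\nu^{1+\gamma}e^{-\nu}n^{-\gamma+o(1)}\le n^{-\gamma+o(1)}.
\]
For $k=\lceil L\rceil$ we have $\nu\in[1/e,1]$, and the difference equals $n^{-\gamma+o(1)}$.

Both functions in the statement increase with $k$ and take values in $[0,1]$. Moreover, $\exp(-ne^{-k})$ is $n^{-\omega(1)}$ at $k=k_0$ and $1-O(n^{-1/2})$ at $k=\lfloor1.5L\rfloor$. So the upper bound extends to all $k$.
\end{proof}

\section{Matchings and Hamilton Cycles in $\LK(n,k)$ Graphs}\label{sec:ham}

Let $\mathcal P_1$ be the property of having a matching of size $\lfloor n/2\rfloor$, and let $\mathcal P_2$ be Hamiltonicity. Write $\Gamma(A)$ for the set of neighbors of $A$. For $r\in\{1,2\}$, a graph on $[n]$ is an \emph{$r$-expander} if $|\Gamma(A)|\ge r|A|$ whenever $|A|\le n/4$. A non-edge is a \emph{$1$-booster} if adding it increases the size of a maximum matching. It is a \emph{$2$-booster} if adding it creates a Hamilton cycle or increases the length of a longest path. The next lemma is standard.

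\begin{lem}\label{lem:boost}
An $r$-expander without $\mathcal P_r$ has at least $n^2/32$ $r$-boosters.
\end{lem}
\begin{proof}
Every component of a $2$-expander has at least $3\lfloor n/4\rfloor$ vertices, so the graph is connected. P\'osa's lemma, in the form given in~\cite{Kri}, states that a connected non-Hamiltonian graph with $|\Gamma(A)|\ge2|A|$ for all $|A|\le a$ has at least $(a+1)^2/2$ $2$-boosters. Take $a=\lfloor n/4\rfloor$.

For $r=1$, fix a maximum matching and two vertices $u,v$ that it misses. Let $X$ be the set of endpoints of alternating paths of even length from $v$, including $v$ itself. There is no augmenting path, so every vertex of $\Gamma(X)$ is matched to a vertex of $X\setminus\{v\}$. Hence $|\Gamma(X)|<|X|$, and so $|X|>n/4$. For each $x\in X$, switching along its path gives a maximum matching that misses $u$ and $x$. Repeating the argument from $u$ gives more than $n/4$ vertices $y$ such that some maximum matching misses both $x$ and $y$. Each such pair $xy$ is a $1$-booster.
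\end{proof}

\begin{lem}\label{lem:exp}
With high probability, for all $k_0\le k\le2L$ and $r\in\{1,2\}$ with $\delta(G_k)\ge r$, the graph $G_k$ contains an $r$-expander with at most $n\sqrt L+30n$ edges.
\end{lem}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:sandwich}, and of Lemma~\ref{lem:local} with $K=30$. Let $H=H_{\sqrt L/n}$, which is contained in $G_{k_0}$. With high probability $H$ has at most $n\sqrt L$ edges, and:
\begin{itemize}
\item[(i)] every set of size $a$ with $n/L^{30}\le a\le n/4$ has at least $2a$ neighbors in $H$;
\item[(ii)] every set of size $a$ with $1\le a\le7n/L^{30}$ spans fewer than $2a$ edges of $H_t$.
\end{itemize}
Indeed, for each $a$ the two failure probabilities are at most
\[
\binom na\binom n{2a}e^{-a\sqrt L/4}\le\big(e^3L^{90}e^{-\sqrt L/4}\big)^a\quad\text{and}\quad\binom na\frac{(a^2t/2)^{2a}}{(2a)!}\le(14L^{-8})^a,
\]
and both bounds sum to $o(1)$.

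Form $F$ by adding to $H$, for every vertex $v$, any $\min(D_v,30)$ edges of $G_k$ at $v$. We take neighborhoods in $F$. By (i), only sets with $|A|<n/L^{30}$ need to be checked. Let $A_1=\{v\in A:D_v<30\}$ and $A_2=A\setminus A_1$. The set $A_2\cup\Gamma(A_2)$ spans at least $15|A_2|$ edges, so (ii) gives $|\Gamma(A_2)|\ge6|A_2|$. Choose $r$ neighbors of each vertex of $A_1$, and let $X$ be the set of chosen vertices. The vertices of $A_1$ are at distance more than $4$ from each other. Hence $|X|=r|A_1|$, the sets $X$ and $A_1$ are disjoint, and each vertex of $A_2$ is adjacent to at most three vertices of $A_1\cup X$. It follows that
\[
|\Gamma(A)|\ge|X\setminus A_2|+|\Gamma(A_2)\setminus(A_1\cup X)|\ge r|A_1|-|A_2|+3|A_2|\ge r|A|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ham}
With high probability, for all $k$ and $r\in\{1,2\}$, the graph $G_k$ has $\mathcal P_r$ whenever $\delta(G_k)\ge r$.
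\end{thm}
\begin{proof}
By Theorem~\ref{thm:mindeg}, with high probability $\delta(G_{k_0})=0$ and $\delta(G_{\lfloor2L\rfloor})\ge2$. The properties are increasing, so we may assume that $k_0\le k\le2L$. Put $x=t_{k_0}$. By Lemma~\ref{lem:sandwich}, we may also assume that $H_x\subseteq G_k\subseteq H_t$.

We claim that, with high probability, every $r$-expander $F\subseteq H_t$ that has at most $2n\sqrt L$ edges and lacks $\mathcal P_r$ has an $r$-booster in $H_x$. For a given $F$, the weights of its boosters are independent of the weights of its edges. By Lemma~\ref{lem:boost}, the expected number of exceptions is at most
\[
\sum_{i\le2n\sqrt L}\frac{(n^2t)^i}{i!}\,e^{-xn^2/32}\le\exp\big(O(n\sqrt L\log L)-\Omega(nL)\big)=o(1).
\]
Start with the expander from Lemma~\ref{lem:exp}, and add $r$-boosters from $H_x$ one at a time while $\mathcal P_r$ fails. At most $n$ additions are possible, so the graph remains an $r$-expander with at most $2n\sqrt L$ edges. By the claim, the procedure stops only when $\mathcal P_r$ holds. All edges used belong to $G_k$, and the theorem follows.
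\end{proof}

\end{document}
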